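\documentclass[11pt]{amsart}
\usepackage[left=3.3cm,top=2.7cm,right=3.3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand*{\diam}{\mathord{\diamond}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\cell}{cell}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:bound}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Universal Partial Words That Are Almost All Diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A universal partial word covers every word of length $n$ exactly once, with the help of a wild-card character $\diam$. Goeckner et al.\ showed that over a non-binary alphabet each window of a nontrivial universal partial word contains at least about $\sqrt n$ letters, and they asked whether a positive proportion of the characters must be letters. We show that the answer is no, over every alphabet, and we find the least possible proportion up to a doubly logarithmic factor. It is always at least $1/\log_2 n$, and it is $O(\log\log n/\log n)$ when $n$ is a power of the alphabet size $a$. For general $n$, the same bounds hold with $\gcd(n,a^n)$ in place of $n$.
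\end{abstract}

\maketitle

\section{Introduction}

A \emph{de Bruijn sequence} lists all words of length $n$ over an alphabet $A$ of size $a$ in a cycle of $a^n$ letters. Chen, Kitaev, M\"utze, and Sun~\cite{CKMS} proposed shortening such sequences by means of a character $\diam$ that stands for every letter at once.

\begin{definition}
A \emph{universal partial word} for $A^n$ is a word over $A\cup\{\diam\}$ such that each word of $A^n$ can be obtained at exactly one position, by reading $n$ consecutive characters and replacing the diamonds by letters. A cyclic word with this property is a \emph{universal partial cycle}, or \emph{upcycle}.
\end{definition}

For instance, $(001\diam110\diam)$ is an upcycle for $\{0,1\}^4$. Every upcycle can be cut open into a universal partial word. Goeckner, Groothuis, Hettle, Kell, Kirkpatrick, Kirsch, and Solava~\cite{G} proved that for $a\ge3$ all nontrivial universal partial words arise in this way. Any $n$ consecutive characters of an upcycle include the same number $d$ of diamonds, called the \emph{diamondicity}, and the upcycle has length $a^{n-d}$. To ask how far wild cards can shorten a de Bruijn sequence is therefore to ask how large $d$ can be.

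Goeckner et al.\ constructed upcycles with $n=4$ and $d=1$ for all even $a$. They also proved that $n-d>\sqrt{n-7/4}+1/2$ \cite[Proposition 4.7]{G}, and asked whether in fact $d\le\varepsilon n$ for some fixed $\varepsilon<1$ and all large $n$ \cite[Question 6.3]{G}. Fillmore, Goeckner, Kirsch, Martin, and McGinnis~\cite{F} later found upcycles with $n=8$, showed how to enlarge the alphabet of an upcycle, and proved further nonexistence results. All the nontrivial upcycles in these papers have $d=1$.

We show that the largest diamondicity is governed by
\[
n_a=\gcd(n,a^n),
\]
the largest divisor of $n$ whose prime factors all divide $a$. After some preliminaries in Section~\ref{sec:prelim}, we raise the lower bound on $n-d$ from order $\sqrt n$ to order $n/\log n$ in Section~\ref{sec:bound}.

\begin{introA}
Every nontrivial upcycle for $A^n$ satisfies $n-d\ge n/\log_2 n_a$.
\end{introA}

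Our main result is that this bound is nearly attained, over every alphabet.

\begin{introB}
For every $a\ge2$ there is a constant $c_a$ such that, whenever $n_a\ge c_a$, there is a nontrivial upcycle for $A^n$ with
\[
n-d\le c_a\,\frac{n\log\log n_a}{\log n_a}.
\]
\end{introB}

In particular, the question of Goeckner et al.\ has a negative answer for each fixed alphabet, including the binary one. When $n$ is a power of $a$, the shortest nontrivial upcycle has length $a^{n/(\log n)^{1+o(1)}}$, which is eventually smaller than any fixed positive power of the de Bruijn length $a^n$.

The main obstacle is that the diamonds of an upcycle repeat with period $n$, so all windows share one pattern of diamonds up to rotation. In Section~\ref{sec:clocks} we show that upcycles can be built from objects we call \emph{clocks}, which have shorter windows and in which the pattern may change over time. Section~\ref{sec:cubes} supplies the patterns, by adapting a construction of Benjamini, Schramm, and Wilson~\cite{BSW} from the theory of Boolean functions. In Section~\ref{sec:construction} we build a clock that runs through these patterns one after another, and we prove Theorem~\ref{thm:main}. Section~\ref{sec:open} lists some remaining questions.

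\section{Preliminaries}\label{sec:prelim}

We take $A=\{0,\dots,a-1\}$ with $a\ge2$, and we number the coordinates of a word from $0$. A \emph{partial word} is a word over $A\cup\{\diam\}$. It \emph{covers} the words obtained from it by replacing its diamonds by letters. The \emph{window} at position $t$ of an upcycle $u$ for $A^n$ is $u_t\cdots u_{t+n-1}$. An upcycle or universal partial word is \emph{nontrivial} if it contains both a letter and a diamond. We use the following known facts.

\begin{theorem}\label{thm:known}
Let $u$ be an upcycle for $A^n$.
\begin{enumerate}[\rm(i)]
\item {\rm\cite[Lemma 14 and Corollary 15]{CKMS}} If $u_j=\diam$, then $u_{j+n}=\diam$. Hence all windows have the same number $d$ of diamonds, and $u$ has length $a^{n-d}$.
\item {\rm\cite[Corollary 5.2]{F}} For every $k\ge1$, there is an upcycle with the same $n$ and $d$ over an alphabet of size $ak$.
\end{enumerate}
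\end{theorem}

The \emph{density} of a set $C\subseteq A^I$ is $|C|/a^{|I|}$.

\begin{theorem}[Shearer's inequality \cite{CGFS}]\label{thm:shearer}
Let $I_1,\dots,I_s$ be subsets of a finite set $I$ such that each element of $I$ lies in exactly $k$ of them. If a nonempty set $C\subseteq A^I$ has density $\gamma$, and its projection to $A^{I_j}$ has density $\gamma_j$, then $\gamma^k\le\gamma_1\cdots\gamma_s$.
\end{theorem}

In the \emph{Hamming graph} on $A^s$, two words are adjacent if they differ in exactly one coordinate. Distances between words, or between sets of words, always refer to this graph. The next lemma is the standard routing argument for Bene\v s networks~\cite{Benes}.

\begin{lemma}\label{lem:benes}
Consider a list of ordered pairs of points of $A^s$ in which each point comes first at most $g$ times and second at most $g$ times. Then the pairs can be joined by walks of length less than $2s$ in the Hamming graph so that each point lies on at most $2sg$ of the walks.
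\end{lemma}

\begin{proof}
Extend the list to a $g$-regular bipartite multigraph, and split it into $g$ permutations of $A^s$ by K\H onig's theorem. It suffices to write each permutation $\pi$ as a product of $2s-1$ permutations that each alter only one coordinate.

We use induction on $s$, the case $s=1$ being clear. For each $x\in A^s$, join the last $s-1$ letters of $x$ to those of $\pi(x)$. This gives an $a$-regular bipartite multigraph on two copies of $A^{s-1}$, which has a proper edge coloring by $A$. Replace the first letter of each $x$ by its color. Then correct the last $s-1$ letters by induction, within all colors simultaneously, and finally correct the first letter.
\end{proof}

\section{An Upper Bound on Diamondicity}\label{sec:bound}

The bound in \cite{G} uses the fact that two windows must have letters in a common coordinate. We measure how much information these common coordinates have to carry.

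\begin{theorem}\label{thm:bound}
Every nontrivial upcycle for $A^n$ satisfies $n-d\ge n/\log_2 n_a$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}(i), the positions of the letters have period $m=\gcd(n,a^{n-d})$, which divides $n_a$. Let $S\subseteq\Z_m$ be the set of their residues and let $k=|S|$. Then $0<k<m$ and $k/m=(n-d)/n$.

For $t\in\Z_m$, let $C_t\subseteq A^n$ consist of the words covered by windows at positions congruent to $t$. These sets partition $A^n$, and each has density $1/m$. Membership in $C_t$ depends only on the coordinates in
\[
S_t=\{i: 0\le i<n,\ (t+i)\bmod m\in S\}.
\]

For $t'\ne t$, let $\gamma_{t,t'}$ be the density of the projection of $C_t$ to the coordinates $S_t\cap S_{t'}$. The projections of $C_t$ and $C_{t'}$ to these coordinates are disjoint, since a common point would extend to a word of $C_t\cap C_{t'}$. Therefore $\gamma_{t,t'}+\gamma_{t',t}\le1$, and so $\gamma_{t,t'}\gamma_{t',t}\le1/4$.

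Each coordinate in $S_t$ lies in $S_{t'}$ for exactly $k-1$ values $t'\neq t$. By Theorem~\ref{thm:shearer},
\[
m^{-(k-1)}\le\prod_{t'\ne t}\gamma_{t,t'}.
\]
Multiplying over all $t$ gives $m^{-m(k-1)}\le2^{-m(m-1)}$. Thus
\[
k\ge1+\frac{m-1}{\log_2m}\ge\frac m{\log_2m}\ge\frac m{\log_2n_a}.\qedhere
\]
\end{proof}

\section{Clocks}\label{sec:clocks}

By Theorem~\ref{thm:known}(ii), it is enough to construct upcycles over alphabets of prime size. Until Theorem~\ref{thm:main} we fix a prime $p$ and take $A=\F_p$. Implied constants depend only on $p$.

\begin{definition}
A \emph{clock} of \emph{order} $\Lambda$ and \emph{period} $m$ is a map $f\colon A^\Lambda\to\Z_m$ such that
\begin{equation}\label{eq:balance}
|\{b\in A:f(by)=t\}|=|\{b\in A:f(yb)=t+1\}|
\end{equation}
for all $y\in A^{\Lambda-1}$ and $t\in\Z_m$. We call $f(x)$ the \emph{phase} of $x$. A residue $j\in\Z_m$ is \emph{free} if, for each $0\le i<\Lambda$, changing coordinate $i$ of a word of phase $j-i$ never changes its phase.
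\end{definition}

One should think of a word of phase $t$ as occupying positions $t,\dots,t+\Lambda-1$. A position is then free if the letter in it is never needed to tell the time.

The \emph{graph} of a clock has one edge for each $x\in A^\Lambda$, directed from the vertex $(x_0\cdots x_{\Lambda-2},f(x))$ to the vertex $(x_1\cdots x_{\Lambda-1},f(x)+1)$, and has no isolated vertices. Condition~\eqref{eq:balance} says that in-degrees equal out-degrees. The clock is \emph{connected} if its graph is connected, in which case the graph has an Euler circuit.

A \emph{shift permutation} is a permutation $T$ of $A^\Lambda$ that takes each word $by$, with $b\in A$, to a word of the form $yb'$. If $f(Tx)=f(x)+1$ for all $x$ and some shift permutation $T$, then $f$ is a clock.

Clocks whose period divides their order give upcycles directly; compare the graph representations of upcycles in \cite{F}.

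\begin{lemma}\label{lem:euler}
Let $f$ be a connected clock of order $n$ whose period $m$ divides $n$, and let $D$ be a set of free residues. Then there is an upcycle for $A^n$, of length divisible by $m$, whose diamonds are exactly at the positions with residue in $D$.
\end{lemma}

\begin{proof}
For $x$ of phase $t$, form $x^*$ by replacing $x_i$ with $\diam$ whenever $t+i\in D$. Every word covered by $x^*$ has phase $t$. Hence each word of $A^n$ is covered by exactly one of the distinct partial words $x^*$.

Regard each distinct $x^*$, of phase $t$, as an edge from $(x_0^*\cdots x_{n-2}^*,t)$ to $(x_1^*\cdots x_{n-1}^*,t+1)$. The resulting digraph is a quotient of the graph of $f$, so it is connected. Consider a vertex $(y^*,t+1)$, and fix a word $y$ covered by $y^*$. An incoming edge has one additional character in position $t$, and an outgoing edge has one in position $t+n\equiv t\pmod m$. If $t\notin D$, the in-degree and out-degree are therefore the two sides of~\eqref{eq:balance}. If $t\in D$, they are the two sides divided by $p$. So the digraph has an Euler circuit, and this circuit spells the required upcycle.
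\end{proof}

The next lemma removes the requirement that the period divide the order, at the cost of at most tripling the proportion of letters. It pulls the clock back along a linear map of the kind that Lempel~\cite{Lempel} introduced for de Bruijn graphs.

\begin{lemma}\label{lem:lengthen}
Let $f$ be a connected clock of order $\Lambda$ whose period $m>1$ is a power of $p$, and let $D'$ be a nonempty set of free residues. Let $n>\Lambda$ be a multiple of $m$ and put $s=n-\Lambda$. Let $E=\{0,s\}$ if $p\nmid\Lambda$, and let $E=\{0,1,s\}$ if $p\mid\Lambda$. Then for every
\[
D\subseteq\bigcap_{e\in E}(D'+e)
\]
there is an upcycle for $A^n$ whose diamonds are exactly at the positions with residue in $D$.
\end{lemma}

\begin{proof}
Let $P=\sum_{e\in E}P_eX^e\in\F_p[X]$ be $X^s-1$ if $p\nmid\Lambda$, and $X^s-X-1$ if $p\mid\Lambda$. Since $s\equiv-\Lambda\pmod p$, in both cases $P$ is coprime to its derivative, so it is squarefree. Define $\xi\colon A^n\to A^\Lambda$ by
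\[
\xi(x)_i=\sum_{e\in E}P_ex_{i+e},
\]
and put $\hat f=f\circ\xi$. We show that Lemma~\ref{lem:euler} applies to $\hat f$ and $D$.

As the first letter of $x$ runs through $A$, so does the first letter of $\xi(x)$, while its other letters stay fixed. The same is true of the last letters. Thus \eqref{eq:balance} for $f$ implies \eqref{eq:balance} for $\hat f$. Next, let $j\in D$ and $\hat f(x)=j-i$. Changing $x_i$ affects only the coordinates $i-e$ of $\xi(x)$, for $e\in E$. Each of these changes preserves the phase, because $j-e\in D'$. So $j$ is free for $\hat f$.

It remains to find a walk from any edge $x$ to any edge $x'$ in the graph of $\hat f$. Since $f$ is connected, there is a word $\eta_0\cdots\eta_{k+\Lambda-1}$, with $k$ as large as we wish, whose successive factors of length $\Lambda$ form a walk from $\xi(x)$ to $\xi(x')$ in the graph of $f$. There is a unique word $z_0\cdots z_{k+n-1}$ that begins with $x$ and satisfies $\sum_eP_ez_{j+e}=\eta_j$ for all $j$. It spells a walk in the graph of $\hat f$ from $x$ to some $x''$ with $x'-x''\in\ker\xi$. We will adjust $\eta$ to make $x''=x'$.

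Let $V$ be the space of two-sided sequences annihilated by $P(X)$, where $X$ acts by $(Xv)_i=v_{i+1}$. Restriction to the positions $k,\dots,k+n-1$ identifies $V$ with $\ker\xi$. Let $g\in V$ be given by $g_1=\dots=g_{s-1}=0$ and $g_s=1$. Then $g,Xg,\dots,X^{s-1}g$ is a basis of $V$, so $V\cong\F_p[X]/(P)$, with $g$ corresponding to $1$.

Taking $k$ large, choose $s$ positions $j_0,j_0+m,\dots,j_0+(s-1)m$ in $[\Lambda,k)$ with $\hat f(x)+j_0\in D'$. We may change $\eta$ arbitrarily at these positions without changing any phase, or the first or last edge of the walk. Adding $c$ to $\eta_j$ at such a position adds $cX^{-j}g$ to $x''$. Since $P$ is squarefree and $m$ is a power of $p$, taking $m$th powers is an injective $\F_p$-linear map of $\F_p[X]/(P)$. Hence $1,X^m,\dots,X^{(s-1)m}$ is a basis of this ring. As $X$ is a unit, the available changes span $V$, and we can indeed make $x''=x'$.
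\end{proof}

As a first application we construct some upcycles with few diamonds. They will serve as memory registers in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:seed}
There is a power $m_0>1$ of $p$ such that, for every multiple $r$ of $m_0$, there is an upcycle for $A^r$ whose diamonds are exactly at the positions divisible by $m_0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be large and not divisible by $p$. We build a connected clock of order $\lambda$ and period $m_0=p^{\lambda-1}$ in which $\lambda$ and $2\lambda$ are free. Lemma~\ref{lem:lengthen} then applies with $n=r$ and $D=\{\lambda\}$, since $r-\lambda\equiv-\lambda\pmod{m_0}$, and renumbering the positions gives the result.

The shift permutation
\[
\rho(x_0\cdots x_{\lambda-1})=x_1\cdots x_{\lambda-1}(x_0+1)
\]
is an isometry of order $p\lambda$, and $\rho^\lambda$ adds $1$ to every letter. Choose $y\in A^\lambda$ at distance at least $7$ from $\rho^iy$ for all $0<i<p\lambda$. A random $y$ works with high probability: the distance is $\lambda$ if $\lambda\mid i$, and otherwise it counts the mismatches in $\lambda$ pairs of coordinates, among which at least $\lambda/3$ are disjoint.

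Let $Q$ be the set of words that agree with $y$ outside coordinates $0$ and $1$. The $p\lambda$ sets $\rho^iQ$ are at distance at least $3$ from one another; let $U$ be their union. The words at distance $1$ or $2$ from $\rho^iQ$ form a connected subset of the Hamming graph that misses $U$. Any path can thus be diverted around each $\rho^iQ$, so $A^\lambda\setminus U$ is connected in the Hamming graph.

Now view $A^\lambda$ as the edge set of the de Bruijn digraph on $A^{\lambda-1}$, and let $G$ be the subgraph formed by the edges outside $U$. It is a disjoint union of $\rho$-orbits, which are closed trails. It is also connected, because if $x$ and $x'$ differ only in coordinate $i$, then $\rho^ix$ and $\rho^ix'$ end at the same vertex.

The group $\F_p$ acts freely on $G$ by adding a constant to all letters. An Euler circuit of the quotient has $p$ lifts, which are translates of one another and partition the edges of $G$. Each lift ends at the translate of its initial vertex by $\sum(x_1-x_0)$, where the sum is over the edges of the quotient. This sum is $0$. Indeed, it vanishes over all of $A^\lambda/\F_p$, and $U/\F_p$ consists of $p^2$ orbits of $\rho$, each contributing $1$. So the lifts are closed trails. The edge $(0,0,y_2,\dots,y_{\lambda-2},y_{\lambda-1}+1)$ lies in $G$. Let $\Gamma$ be the lift containing it. Then $\Gamma+b$ visits the vertex
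\[
v_b=(b,b,y_2+b,\dots,y_{\lambda-2}+b).
\]

For $b=0,\dots,p-1$, let $Z_b$ be the cyclic word obtained by concatenating the blocks
\[
(b,\ \lfloor i/p\rfloor,\ y_2+i,\ \dots,\ y_{\lambda-1}+i),\qquad i=0,\dots,p^2-1.
\]
For each $t$, the factors of length $\lambda$ of $Z_0,\dots,Z_{p-1}$ at positions congruent to $t$ modulo $p\lambda$ are exactly the $p^2$ words of $\rho^tQ$. So the $Z_b$ spell closed trails of equal length that partition $U$. The edge at position $(p+1)b\lambda$ of $Z_b$ starts at $v_b$. Insert $\Gamma+b$ just before this edge.

We now have $p$ closed trails of length $m_0$ that partition $A^\lambda$. Number the edges of the $b$th trail consecutively, giving the number $0$ to the edge at position $0$ of $Z_b$. This numbering is a clock. For $0\le t<3\lambda$, the words of phase $t$ are the factors of the $Z_b$ at position $t$. They agree except at the one position divisible by $\lambda$, where they take all $p$ values. Hence $\lambda$ and $2\lambda$ are free. The $p$ words of phase $0$ end at a common vertex, so the clock is connected.
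\end{proof}

\section{Families of Subcubes with Small Support}\label{sec:cubes}

Let $h$ be a large power of $p$. Put $H=h^3$, let $W$ be the least power of $p$ with $W\ge H\log H$, and put $L=HW$. We work in the Hamming graph on
\[
\Omega=(A^4)^{\Z_L}=A^{4L}.
\]
A point $\omega\in\Omega$ has four digits at each \emph{site} $v\in\Z_L$. The first three form the \emph{pointer} at $v$. Define
\[
\rho(\omega_0,\dots,\omega_{L-1})=(\omega_1,\dots,\omega_{L-1},\omega_0+(0,0,0,1)).
\]
This isometry has order $pL$, a power of $p$, and $\rho^L$ has no fixed points. So the group generated by $\rho$ acts freely on $\Omega$.

A \emph{cell} with \emph{support} $R\subseteq\Z_L$ is a subcube of $\Omega$ obtained by prescribing the pointers at the sites in $R$. Every cell $C$ satisfies $\rho^LC=C$, and its \emph{rotations} are the cells $\rho^iC$ for $0\le i<L$.

We want to cover most of $\Omega$ by disjoint cells of small support, in a way that is invariant under rotation. The idea is due to Benjamini, Schramm, and Wilson~\cite{BSW}, who used it on a wrapped butterfly network. The pointers define a random map. All of its cycles can be found by following the trajectories from any one cross-section, and this is cheap because trajectories coalesce. We need a version with the symmetry of $\Z_L$, so we use a different network. If the pointer at $j$ is $(\alpha,\beta,\gamma)\in\{0,\dots,p-1\}^3$, put
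\begin{equation}\label{eq:phi}
\varphi(j)=j+H+\alpha+\beta h+\gamma h^2.
\end{equation}
Every step has length at least $H$ and less than $2H$.

To estimate the rate of coalescence we pair up nearby trajectories, following Bramson and Griffeath~\cite{BG}. We use two standard facts about a fixed symmetric, irreducible, aperiodic random walk on $\Z^3$ with bounded steps \cite[Chapters 2 and 4]{LL}. Such a walk is transient. Moreover, by the local central limit theorem, for all large $t$ it is at any given point within Euclidean distance $\sqrt t$ of its start at time $t$ with probability at least a positive constant times $t^{-3/2}$.

\begin{lemma}\label{lem:coalesce}
Give the sites of $\Z$ independent uniform pointers, and define $\varphi$ by~\eqref{eq:phi}. There is a positive integer $c$, depending only on $p$, such that with probability at least $1-H^{-4}$ the $\varphi$-trajectories starting in $[0,2H)$ visit at most $cW$ sites of $[0,L)$.
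\end{lemma}

\begin{proof}
Let $I_i\subseteq[iH,iH+2H)$ be the set of sites at which these trajectories first lie in $[iH,\infty)$, and let $k_i=|I_i|$. The set $I_i$ is determined by the pointers to the left of $iH$, and $2H=k_0\ge k_1\ge\cdots$. Every visited site of $[iH,iH+H)$ belongs to $I_i$, so it suffices to bound $\sum_{i<W}k_i$.

Fix $k$ with $2\le k\le2H$, and cut $[0,2h)^3$ into at most $k/2$ boxes of side at most $\ell$, where $\ell$ is a positive integer with $\ell^3=O(H/k)$. Condition on the pointers to the left of $iH$, and suppose that $k_i>k$. Write each site of $I_i$ as $iH+\alpha+\beta h+\gamma h^2$ with $(\alpha,\beta,\gamma)\in[0,2h)^3$. There are at least $(k_i-k/2)/2\ge k_i/4$ disjoint pairs of sites whose triples share a box.

Consider one such pair. The second trajectory uses fresh pointers until it reaches a site of the first, so we may compute the probability that they intersect as if they were independent. Lift each to $\Z^3$ by adding its successive pointers to its initial triple. If the lifts coincide after the same number of steps, so do the trajectories. The difference of the lifts is a random walk of the kind described above, starting within distance $2\ell$ of the origin. For a suitable integer constant $c_1$, its expected number of visits to the origin in the first $c_1\ell^2$ steps is at least a constant times $1/\ell$. By transience, it visits the origin in this time with probability at least $c_2/\ell$, for a constant $c_2>0$.

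Each pair that merges reduces the number of trajectories by one. With $t_0=2c_1\ell^2+2$, the conditional expectation of $k_{i+t_0}$ is therefore at most $(1-c_2/(4\ell))k_i$ whenever $k_i>k$. Iterating from a state with $k_i\le2k$, and applying Markov's inequality, we get
\[
\Pr(k_{i+jt_0}>k)\le2\Bigl(1-\frac{c_2}{4\ell}\Bigr)^j .
\]
This is at most $1/2$ for some $j=O(\ell)$. Write $t(k)=jt_0=O(H/k)$.

As long as $k_i>2$, divide the indices $i$ into stages as follows. A stage that begins with $k<k_i\le2k$, where $k$ is a power of $2$, lasts for $t(k)$ indices. It contributes $O(H)$ to $\sum k_i$, and with conditional probability at least $1/2$ it leaves at most $k$ trajectories. After at most $\log_2(2H)$ such successes we have $k_i\le2$. By the Chernoff bound, this takes $O(\log H)$ stages with probability at least $1-H^{-4}$. In that case $\sum_{i<W}k_i\le O(H\log H)+2W=O(W)$.
\end{proof}

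From now on let $K=cW$. Thus $K=O(H\log H)$, $K/L=O(1/H)$, and $K\le L\le K^2$.

\begin{prop}\label{prop:cells}
There is a family $\mathcal C$ of pairwise disjoint cells, each with support of size $K$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The $L$ rotations of each cell of $\mathcal C$ are distinct and belong to $\mathcal C$.
\item The union of $\mathcal C$ has density $1-O(1/H)$.
\item There are a cell $C^*\in\mathcal C$ and a point $\omega^*\in C^*$ such that $\omega^*$ has distance at least $9$ from every other rotation of $C^*$, and the ball $B$ of radius $4$ about $\omega^*$ meets no cell of $\mathcal C$ except $C^*$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\omega\in\Omega$, define $\varphi\colon\Z_L\to\Z_L$ by~\eqref{eq:phi}. The \emph{core} of $\omega$ is the set of sites on cycles of $\varphi$, together with their pointers. For $o\in\Z_L$, let $R_o(\omega)$ be the set of sites on trajectories that start in the interval $[o,o+2H)$. Every cycle meets this interval. Consequently, if $\omega'$ has the same pointers as $\omega$ on $R_o(\omega)$, then $R_o(\omega')=R_o(\omega)$, and $\omega'$ has the same core as $\omega$.

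Let $\omega$ be uniformly random. A trajectory that goes once around $\Z_L$ re-enters the starting interval, so Lemma~\ref{lem:coalesce} applies to $R_o(\omega)$. Hence $|R_o(\omega)|\le K$ for all $o$, except with probability at most $LH^{-4}=O(1/H)$.

Call a core \emph{periodic} if a nonzero translation of $\Z_L$ preserves it. In that case translation by $L/p$ preserves it. Then for some site $j$, the pointers at the first $\lfloor W/(2p)\rfloor$ sites of the trajectory from $j$ are repeated $L/p$ places later. These sites lie in $[j,j+L/p)$, so the core is periodic with probability at most $Lp^{-3\lfloor W/(2p)\rfloor}=O(1/H)$.

Assign an origin $o\in\Z_L$ to each nonperiodic core, in such a way that translating the core translates its origin. If $\omega$ has a nonperiodic core with origin $o$, let $C(\omega)$ be the cell with support $R_o(\omega)$ that contains $\omega$. By the first paragraph, $C(\omega')=C(\omega)$ for all $\omega'\in C(\omega)$, so any two of these cells are equal or disjoint. Keep those whose support has size at most $K$. Subdivide each of them by adding to its support the first missing sites after $o$, until the support has size exactly $K$. The resulting family satisfies (i) and (ii).

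With probability $1-o(1)$, for every nonzero $i\in\Z_L$ and every interval $I$ of $2H$ sites, the pointers at $v$ and $v+i$ differ for at least nine $v\in I$. Indeed, there are at most $L^2$ choices of $i$ and $I$, and for each of them at least $2H/3$ of the pairs $\{v,v+i\}$ are disjoint. Choose a point $\omega^*$ with this property that lies in some cell $C^*$ of the family. The cell $\rho^iC^*$ contains $\rho^i\omega^*$, and its support contains an interval of $2H$ sites. So it has distance at least $9$ from $\omega^*$ for $0<i<L$.

Finally, discard every cell other than $C^*$ that meets $B$, along with its rotations. No rotation of $C^*$ is discarded, and the density lost is at most $L|B|p^{-3K}=O(1/H)$.
\end{proof}

We next choose one rotation of each cell in such a way that it is easy to move between the chosen cells. A \emph{matching} of a set $F\subseteq\Omega$ is a permutation of $F$ that swaps some disjoint pairs of adjacent points and fixes the rest. This is the routing model of Alon, Chung, and Graham~\cite{ACG}.

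\begin{prop}\label{prop:route}
There is a set $F\subseteq\Omega$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The sets $F,\rho F,\dots,\rho^{L-1}F$ partition $\Omega$, and $\rho^LF=F$.
\item The set $F$ contains $B$ and one rotation of each cell of $\mathcal C$.
\item Every permutation of $F$ is a product of at most $p^{O(K)}$ matchings of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta(\omega)\le3K$ be the distance from $\omega$ to the union of the rotations of $C^*$. When $\delta(\omega)>0$, choose a neighbor $\omega^-$ with $\delta(\omega^-)=\delta(\omega)-1$. Since $\rho$ acts freely, we can arrange that $(\rho\omega)^-=\rho(\omega^-)$. The \emph{descent} of $\omega$ is the path $\omega,\omega^-,\omega^{--},\dots$. It is a shortest path to some rotation of $C^*$, so it changes only the $3K$ digits prescribed by that rotation. Therefore
\begin{equation}\label{eq:descent}
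\text{each point lies on the descents of at most $p^{3K}$ points.}
\end{equation}
Let $\cell(\omega)$ be the first cell of $\mathcal C$ that the descent of $\omega$ meets. If $\omega$ lies in a cell of $\mathcal C$, this is that cell.

For $C\in\mathcal C$, let $\delta(C)$ be the minimum of $\delta$ on $C$. Suppose that $\delta(C)>0$. The minimum is attained on a set of density at least $p^{-6K}$, since it is attained at every point of $C$ that agrees with a nearest rotation of $C^*$ wherever $C$ allows. At each such point, $\delta(\cell(\omega^-))<\delta(C)$. As $|\mathcal C|\le p^{3K}$, there are a cell $C^-\in\mathcal C$ with $\delta(C^-)<\delta(C)$ and a set $E_C\subseteq C$ of density at least $p^{-9K}$ in $\Omega$ such that
\[
\cell(\omega^-)=C^-\qquad\text{for all }\omega\in E_C.
\]
We call $C^-$ the \emph{parent} of $C$, and the points of $E_C$ the \emph{exits} of $C$. By Proposition~\ref{prop:cells}(i), we can choose parents so that $(\rho C)^-=\rho(C^-)$.

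The chain of parents starting from $\cell(\omega)$ ends at a rotation of $C^*$ after at most $3K$ steps. Let $F$ be the set of $\omega$ for which it ends at $C^*$. All our choices commute with $\rho$, so (i) holds and $F$ contains one rotation of each cell. A point of $B$ has distance at most $4$ from $C^*$ and at least $5$ from the other rotations. Its descent therefore only restores digits to their values in $\omega^*$. It stays in $B$, so the first cell it meets is $C^*$. This proves (ii).

Every permutation is a product of two involutions, so for (iii) it suffices to treat an involution $\pi$ of $F$. We first send each $\omega\in F$ to $C^*$ along a walk in $F$. The walk follows the descent of $\omega$ as far as $\cell(\omega)$. Whenever it arrives in a cell $C\ne C^*$, it crosses $C$ to an exit, and then follows the descent of that exit into $C^-$. The crossings will be specified in a moment. We distribute the walks through $C$ as evenly as possible among its exits. There are at most $|\Omega|$ walks, so each exit is used at most $p^{9K}$ times.

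By~\eqref{eq:descent}, each point lies on at most $g=2p^{12K}$ of the descending portions of these walks, counting portions of length zero. In particular, each point starts at most $g$ crossings and ends at most $g$ crossings. We choose the crossings inside each cell by Lemma~\ref{lem:benes}. In the same way, for each pair swapped by $\pi$, we join the ends of its two walks inside $C^*$.

After removing loops, we have joined each pair swapped by $\pi$ by a path in $F$ of length $O(KL)$, and each point lies on $O(Lg)$ of these paths. Each path meets $O(KL^2g)$ others, so we can split the paths into $O(KL^2g)$ groups of pairwise disjoint paths. The ends of a path of length $\ell$ can be swapped, with all other points returned to their places, by $2\ell-1$ transpositions along its edges. This can be done simultaneously for all paths in a group. So $\pi$ is a product of $O(K^2L^3g)=p^{O(K)}$ matchings.
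\end{proof}

\section{Construction of Universal Partial Words with Few Letters}\label{sec:construction}

We now build a clock that visits the cells in $F$ in turn. While it rests in a cell, only the support of that cell and one further site are needed to tell the time. Passing to the next cell takes $p^{O(K)}$ steps, and we make the rests much longer than this.

\begin{prop}\label{prop:clock}
For every sufficiently large power $h$ of $p$, with $H=h^3$, there is a connected clock in which all but a fraction $O(1/H)$ of the residues are free. Its period is a power of $p$ that exceeds its order and is at most $p^{O(H\log H)}$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{sec:cubes}.

\smallskip
\emph{Step 1: Classes.} The set $F$ has density $1/L$, and each cell of $\mathcal C$ has density $p^{-3K}$. Partition $F$ into $J=p^{3K}/L$ classes $F_\ell$, $\ell\in\Z_J$, each of density $p^{-3K}$, as follows. Every cell of $\mathcal C$ in $F$ other than $C^*$ is a class, and we call these classes \emph{good}. The rest of $F$ contains $B$. We divide it arbitrarily, except that $B$ is placed inside a single class. By Proposition~\ref{prop:cells}(ii), all but a fraction $O(1/H)$ of the classes are good.

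Choose a permutation $\Pi$ of $F$ with $\Pi F_\ell=F_{\ell+1}$ for all $\ell$. By Proposition~\ref{prop:route}, we can write $\Pi=\mu_N\cdots\mu_1$, where the $\mu_i$ are matchings of $F$ and $N\le p^{O(K)}$.

\smallskip
\emph{Step 2: Registers.} Let $u$ be an upcycle for $A^r$ from Lemma~\ref{lem:seed}, where $r\ge4m_0$ is a power of $p$. Its length is $q=p^{r-r/m_0}\ge p^{r/2}$. We can choose $r=O(K)$ so that
\begin{equation}\label{eq:long}
q\ge(N+2)rH.
\end{equation}
In particular $r\mid q$. For $z\in A^r$, let $\theta(z)\in\Z_q$ be the position of the window of $u$ that covers $z$. For $1\le i\le r/m_0$, let $b_i(z)$ be the letter $z_k$ with $\theta(z)+k\equiv im_0\pmod r$. These are the letters that fill the diamonds of the window, and we call them the \emph{stored digits} of $z$. Recording $\theta(z)$ and the stored digits gives a bijection $A^r\to\Z_q\times A^{r/m_0}$.

Let $\tau$ be the permutation of $A^r$ that adds $1$ to $\theta$ and preserves the stored digits. It is a shift permutation. Put
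\[
\sigma(z)=\bigl(b_1(z),\,b_2(z),\,b_3(z),\,b_4(z)+\theta(z)\bigr)\in A^4,
\]
so that $\sigma(\tau z)=\sigma(z)+(0,0,0,1)$.

Let $\Lambda=rL$. We regard $x\in A^\Lambda$ as $L$ interleaved \emph{registers} $x^{(v)}=x_vx_{v+L}\cdots x_{v+(r-1)L}$, for $0\le v<L$, and we define
\[
T_0x=\bigl(x^{(1)},\dots,x^{(L-1)},\tau x^{(0)}\bigr),\qquad
\psi(x)=\bigl(\sigma(x^{(0)}),\dots,\sigma(x^{(L-1)})\bigr)\in\Omega.
\]
Then $T_0$ is a shift permutation of $A^\Lambda$, and $\psi T_0=\rho\psi$. The map $T_0^L$ applies $\tau$ to every register, so $T_0^M$ is the identity for $M=qL$. In general, $T_0^t$ permutes the registers and applies a power of $\tau$ to each. Coordinate $i$ of $T_0^tx$ lies in the image of register $(t+i)\bmod L$ of $x$.

Let
\[
Y=\{y\in A^\Lambda:\psi(y)\in F,\ \theta(y^{(0)})=0\},\qquad Y_\ell=\{y\in Y:\psi(y)\in F_\ell\}.
\]
Every $x\in A^\Lambda$ has a unique expression $x=T_0^ty$ with $y\in Y$ and $0\le t<M$. Indeed, Proposition~\ref{prop:route}(i) determines $t$ modulo $L$, and the condition on $\theta(y^{(0)})$ then determines $t$.

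\smallskip
\emph{Step 3: The clock.} A word $y\in Y$ is specified by three independent pieces of data: the point $\psi(y)\in F$, the \emph{position vector} $(\theta(y^{(v)}))_{v\ne0}$, and the stored digits $b_i(y^{(v)})$ with $i>4$. We let the $\mu_i$ and $\Pi$ act on $Y$ by changing only the first of these.

Call two words \emph{twins} if their registers have the same values of $\theta$ and they differ in exactly one stored digit. Each $\mu_i$ swaps disjoint pairs of twins. If $y$ and $y'$ are twins, then so are $T_0^ty$ and $T_0^ty'$, and the one coordinate in which these differ moves cyclically to the left as $t$ increases. We say that $y$ and $y'$ \emph{meet at time $t$} if it is coordinate $0$. This happens exactly once in any $\Lambda$ consecutive times.

We carry out the matchings by exchanging the successors of twins when they meet, as in the classical cycle-joining method~\cite{Fred}. For $1\le i\le N$ and $(i-1)\Lambda\le t<i\Lambda$, let $\beta_t$ be the permutation of $Y$ that swaps those pairs of $\mu_i$ which meet at time $t$. For $N\Lambda\le t<M$, let $\beta_t$ be the identity. Define
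\[
T(T_0^ty)=T_0^{t+1}\beta_ty\qquad(y\in Y,\ 0\le t<M).
\]
This is a permutation of $A^\Lambda$. It is a shift permutation, because $T_0^ty$ and $T_0^t\beta_ty$ agree outside coordinate $0$. Moreover,
\[
T^ty=T_0^t\,\Pi y\qquad(y\in Y,\ N\Lambda\le t\le M),
\]
and in particular $T^MY_{\ell-1}=Y_\ell$.

Let $m=JM$, and define $f\colon A^\Lambda\to\Z_m$ to take the value $\ell M+t$ on $T^tY_{\ell-1}$, for $\ell\in\Z_J$ and $0\le t<M$. These sets partition $A^\Lambda$, and $f(Tx)=f(x)+1$ for all $x$. So $f$ is a clock. Its period $m=p^{3K}q$ is a power of $p$ with $\Lambda<m\le p^{O(H\log H)}$, and
\begin{equation}\label{eq:rest}
f^{-1}(\ell M+t)=T_0^tY_\ell\qquad(N\Lambda\le t<M).
\end{equation}

\smallskip
\emph{Step 4: Free residues.} Let $F_\ell$ be a good class, with support $R$. Whether a word belongs to $Y_\ell$ depends only on its registers with index in $R\cup\{0\}$. Suppose that $(N+1)\Lambda\le t<M$ and $t\bmod L\notin R\cup\{0\}$. For $0\le i<\Lambda$, the words of phase $\ell M+t-i$ are the words $T_0^{t-i}y$ with $y\in Y_\ell$, by~\eqref{eq:rest}. Changing coordinate $i$ of such a word changes only register $t\bmod L$ of $y$, so it preserves the phase. Thus $\ell M+t$ is free. By~\eqref{eq:long}, the fraction of residues that are not free is at most
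\[
O(1/H)+\frac{(N+1)\Lambda}{M}+\frac{K+1}{L}=O(1/H).
\]

\smallskip
\emph{Step 5: Connectivity.} Write $x\sim x'$ if the edges $x$ and $x'$ lie in the same component of the graph of $f$. Always $x\sim Tx$. Hence every word is equivalent to a word of $Y$, and for $y\in Y$ we have $y\sim\Pi y$ and $y\sim T_0^ty$ for $N\Lambda\le t\le M$.

Suppose that $y,y'\in Y_\ell$ are twins. They meet at some time $t\in[N\Lambda,(N+1)\Lambda)$. By~\eqref{eq:rest}, the edges $T_0^ty$ and $T_0^ty'$ then end at the same vertex, so $y\sim y'$. If $F_\ell$ is good, it is a subcube, and so any two words of $Y_\ell$ with the same position vector are linked by a chain of twins in $Y_\ell$. The map $\Pi$ preserves position vectors and permutes the sets $Y_\ell$ cyclically. It follows that any two words of $Y$ with the same position vector are equivalent.

It remains to connect two position vectors that differ in a single entry $v\ne0$. Represent them by words $y,y'\in Y$ that differ only in register $v$ and satisfy $\psi(y)=\psi(y')=\omega^*$. Let $F_\ell$ be the class containing $B$, put $t=N\Lambda$, and consider the concatenation of $T_0^ty$ and $T_0^{t+\Lambda}y'$. For $0\le i\le\Lambda$, its factor of length $\Lambda$ at position $i$ agrees with $T_0^{t+i}y$ outside the image of register $v$. So this factor equals $T_0^{t+i}y''$ for some $y''$ that agrees with $y$ outside register $v$. Then $\psi(y'')\in B$, and hence $y''\in Y_\ell$. By~\eqref{eq:rest}, the factor has phase $\ell M+t+i$. These factors therefore form a walk in the graph of $f$, and
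\[
y\sim T_0^ty\sim T_0^{t+\Lambda}y'\sim y'.
\]
Thus $f$ is connected.
\end{proof}

We now return to alphabets of arbitrary size.

\begin{theorem}\label{thm:main}
For every $a\ge2$ there is a constant $c_a$ such that, whenever $n_a\ge c_a$, there is a nontrivial upcycle for $A^n$ with
\[
n-d\le c_a\,\frac{n\log\log n_a}{\log n_a}.
\]
\end{theorem}

\begin{proof}
For some prime $p$ dividing $a$, the largest power $n_p$ of $p$ dividing $n$ satisfies $n_p\ge n_a^{1/a}$. Choose the largest power $h$ of $p$ for which the bound $p^{O(H\log H)}$ in Proposition~\ref{prop:clock} is at most $n_p$. When $n_a$ is large, so is $h$, and
\[
\frac1H=O\Bigl(\frac{\log\log n_a}{\log n_a}\Bigr),
\]
with a constant depending only on $a$. The period of the resulting clock is a power of $p$ not exceeding $n_p$, so it divides $n$, and the order of the clock is less than $n$.

Apply Lemma~\ref{lem:lengthen}, with $D'$ the set of nonzero free residues and $D=\bigcap_{e\in E}(D'+e)$. Since $0\notin D$ and $|E|\le3$, we obtain an upcycle for $\F_p^n$ with $0<n-d=O(n/H)$. It is nontrivial when $H$ is large. Theorem~\ref{thm:known}(ii) transfers it to the alphabet $A$.
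\end{proof}

Cutting these upcycles open gives universal partial words of the same diamondicity, which settles \cite[Question 6.3]{G}. Conversely, for $a\ge3$ every nontrivial universal partial word comes from an upcycle \cite[Theorem 4.8]{G}, so Theorem~\ref{thm:bound} applies to it. Together the two theorems give the following.

\begin{corollary}\label{cor:final}
Fix $a\ge2$. Let $d_a(n)$ be the largest diamondicity of a nontrivial upcycle for $A^n$, or $0$ if there is none. Then $d_a(n)/n\to1$ along a sequence of word lengths if and only if $n_a\to\infty$ along it, and in that case
\[
n-d_a(n)=\frac{n}{(\log n_a)^{1+o(1)}}.
\]
For $a\ge3$, the same holds with universal partial words in place of upcycles.
\end{corollary}

\section{Open Problems}\label{sec:open}

Theorems~\ref{thm:bound} and~\ref{thm:main} differ by a factor of order $\log\log n_a$, which we have not been able to remove. It comes from the $O(\log H)$ stages of coalescence in Lemma~\ref{lem:coalesce}. The same logarithm separates the upper and lower bounds for error-free algorithms in~\cite{BSW}.

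\begin{question}
For fixed $a$, is $n-d_a(n)=O(n/\log n_a)$ as $n_a\to\infty$?
\end{question}

Our construction needs $n$ to be divisible by a very large power of a single prime. It says nothing about prime $n$, for which a nontrivial upcycle can exist only if $n$ divides $a$.

\begin{question}
If the alphabet may depend on $n$, can $d/n$ tend to $1$ for nontrivial upcycles with $n$ prime?
\end{question}

Finally, the word lengths produced by our method are far beyond the reach of computer search.

\begin{question}
What is the least $n$ for which there is a nontrivial binary upcycle with $d>n/2$?
\end{question}

\end{document}
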